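\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Parabolic representations of satellite knots with long cusps}
\author{Claude}
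\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a partial answer to the question whether every nontrivial knot has a
non-abelian parabolic representation. For an arbitrary nontrivial companion,
we construct one whenever the pattern is hyperbolic with a sufficiently large
cusp. We also construct one for every knot whose JSJ pieces are hyperbolic and
whose gluing maps satisfy a universal distortion bound.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

In 1972, Riley \cite{Riley} began the study of the non-abelian representations
of a knot group in $\SL(2,\CC)$ which send a meridian to a parabolic element.
We call them {\it p-representations}. He found them for all nontrivial
$2$-bridge knots. They also exist for all torus knots, and the holonomy of the
complete structure provides one for each hyperbolic knot. The scheme they form
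has recently been investigated by Cho, Kim, Kim and Yoon \cite{CKKY} and by
Gonz\'alez-Prieto and Mart\'inez \cite{GPM}. However, the basic existence
problem is, to our knowledge, unsolved.

\begin{question}
\label{question}
Does every nontrivial knot in $S^3$ have a p-representation?
\end{question}

By the work of Kronheimer and Mrowka \cite{KM}, Dunfield and Garoufalidis
\cite{DG}, and Boyer and Zhang \cite{BZ}, every nontrivial knot has a curve of
irreducible characters. This does not answer the question, because the trace
of the meridian may take the values $\pm2$ only at ideal points of the curve.

Thus the problem concerns satellite knots. By a {\it pattern} we mean a
two-component link $P=K_0\cup U$ in which $U$ is unknotted. For a nontrivial
knot $J$, the satellite $P(J)$ has exterior $E(P)\cup E(J)$, where the meridian
and the longitude of $U$ are identified with the longitude $\lambda$ and the
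meridian $\mu$ of $J$, respectively. There are two elementary sources of
p-representations of $P(J)$. One from $K_0$ can be pulled back, and one from $J$
can be extended by an abelian representation of $\pi_1(E(P))$ if the linking
number of $P$ is nonzero. Both are unavailable when $K_0$ is unknotted and the
linking number is zero, as for untwisted Whitehead doubles. In that case a
p-representation has to be non-abelian on both sides of the companion torus.

We do not settle Question \ref{question} completely. We answer it affirmatively
for two large classes of knots, each of which includes satellites of this last
kind. In the first class, nothing is assumed about the companion. For a
component of a hyperbolic link, its {\it cusp area} is the area of the boundary
of the maximal embedded horoball neighbourhood of its cusp.

\begin{theorem}
\label{thm:pattern}
For every nontrivial knot $J$ there is a constant $C(J)$ with the following
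property. If $P=K_0\cup U$ is a hyperbolic pattern such that the cusp area of
$U$ is at least $C(J)$, then $P(J)$ has a p-representation.
\end{theorem}

The second class is defined by a universal constant, and the result holds for
general $3$-manifolds. Let $N$ be a compact connected oriented $3$-manifold
whose boundary is empty or consists of tori. Suppose that a finite family $\TT$
of disjoint tori cuts $N$ into pieces whose interiors have complete hyperbolic
structures of finite volume. Each $T\in\TT$ receives two conformal structures,
one from the cusp on each side. The {\it distortion} $\kappa(T)\ge1$ is the
dilatation of the affine map between them which is homotopic to the identity.
For a piece $Y$, put
\[
\sigma(Y)=\sum_T \kappa(T)^{-1/2},
\]
where the sum runs over the components of $\partial Y$ that come from $\TT$.

\begin{theorem}
\label{thm:gluing}
There is a universal constant $\varepsilon>0$ such that, if
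$\sigma(Y)\le\varepsilon$ for every piece $Y$ of $N$, then there is a
representation $\rho:\pi_1(N)\to\PSL(2,\CC)$ satisfying the following
conditions.
\begin{enumerate}
\item The restriction of $\rho$ to each piece is the holonomy of a hyperbolic
structure on its interior. This structure is complete at the ends which come
from $\partial N$. In particular, $\rho$ maps each peripheral subgroup of $N$
isomorphically onto a group of parabolic transformations.
\item If $N$ is closed, then
\[
\vol(\rho)\ge\sum_Y\vol(Y)-137\sum_{T\in\TT}\kappa(T)^{-1/2}.
\]
\end{enumerate}
If $N$ is the exterior of a knot in $S^3$, then this knot has a
p-representation.
\end{theorem}

Known estimates of cusp areas turn these theorems into conditions on diagrams.

\begin{corollary}
\label{cor:diagrams}
{\rm(1)} Let $J$ be any nontrivial knot. Then $P(J)$ has a p-representation for
every two-component $2$-bridge link $P$ of sufficiently large twist number.

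{\rm(2)} Let $P$ be any hyperbolic pattern. Then $P(J)$ has a p-representation
for every hyperbolic knot $J$ of sufficiently large cusp area. In particular,
the untwisted Whitehead doubles of every prime alternating knot of sufficiently
large twist number have p-representations.
\end{corollary}

It is a familiar idea to construct representations of a toroidal manifold by
matching the boundary values of representations of its pieces. It underlies
the work on splices by Boden and Curtis \cite{BC} and by Zentner
\cite{Zentner}. Zentner finds a match in $\SU(2)$ by a topological argument,
but $\SU(2)$ contains no parabolic element. Derbez, Liu and Wang \cite{DLW}
obtain representations of positive volume from Dehn fillings of hyperbolic
pieces, after passing to a finite cover of $N$. They also give closed manifolds
of positive simplicial volume all of whose representations have volume zero.
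In Theorem \ref{thm:gluing} no cover is taken, and all pieces are geometric
simultaneously. The sum $\sum_Y\vol(Y)$ in (2) is the usual upper bound for
$\vol(\rho)$ given by the simplicial volume. The essential outside input to
both of our theorems is the uniform Dehn surgery theorem of Hodgson and
Kerckhoff \cite{HK}.

\medskip
Here is the plan of the paper. Section \ref{sec:tori} contains a linear lemma
about two flat structures on a torus. In Section \ref{sec:surgery} we state the
theorem of Hodgson and Kerckhoff and put it into the form we need. Section
\ref{sec:outline} outlines the proofs. Theorem \ref{thm:pattern} is proved in
Section \ref{sec:proof-pattern}, Theorem \ref{thm:gluing} in Section
\ref{sec:proof-gluing}, and Corollary \ref{cor:diagrams} in Section
\ref{sec:proof-corollary}.

\begin{notation}
(1) For a link $L$ in $S^3$, $E(L)$ denotes its exterior.

(2) For a torus $T$, we regard a class $h\in H^1(T;\CC)$ as a real linear map
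$H_1(T;\RR)\to\CC$. The representation $\chi_h:\pi_1(T)\to\PSL(2,\CC)$ sends
$\gamma$ to the M\"obius transformation $x\mapsto e^{h(\gamma)}x$.

(3) If $T$ is oriented, $\xi\cdot\eta$ denotes the cup product pairing on
$H^1(T;\RR)$, and $A(h):=\re h\cdot\im h$. Thus $A(h)$ is the signed area of the
image under $h$ of a fundamental parallelogram.
\end{notation}

\section{Basic facts concerning flat tori}
\label{sec:tori}

Let $T$ be an oriented torus, and let $\omega_+,\omega_-\in H^1(T;\CC)$ satisfy
$A(\omega_\pm)=\pm1$. The norms $|\omega_\pm(\cdot)|$ define two flat metrics of
area $1$ on $T$. Let $\kappa\ge1$ be the dilatation of the identity map between
them. By simultaneous diagonalisation, there are linear coordinates $(x,y)$ in
which these metrics are
\begin{equation}
\label{eq:metrics}
\kappa^{1/2}dx^2+\kappa^{-1/2}dy^2
\quad\mbox{and}\quad
\kappa^{-1/2}dx^2+\kappa^{1/2}dy^2 .
\end{equation}
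The metric $dx^2+dy^2$ also has area $1$. Denote by $\|\cdot\|_+$, $\|\cdot\|_-$
and $\|\cdot\|_0$ the norms on $H^1(T;\RR)$ dual to these three metrics. Then
\begin{equation}
\label{eq:norms}
\|\xi\|_+^2+\|\xi\|_-^2=(\kappa^{1/2}+\kappa^{-1/2})\|\xi\|_0^2,
\qquad
|\xi\cdot\eta|\le\|\xi\|_0\|\eta\|_0 .
\end{equation}
Note also that $A(p\omega_\pm+q\bar\omega_\pm)=\pm(|p|^2-|q|^2)$ for all
$p,q\in\CC$.

\begin{lemma}
\label{lem:linear}
There is a nonzero class $\varphi\in H^1(T;\ZZ)$ with the following property.
For any $g_+,g_-\in\CC$ with $|g_\pm|\le1/2$, there is a unique pair
$(p_+,p_-)\in\CC^2$ such that the classes
$h_\pm=p_\pm(\omega_\pm+g_\pm\bar\omega_\pm)$ satisfy
\begin{equation}
\label{eq:linear}
h_+-h_-=2\pi i\varphi .
\end{equation}
This pair depends continuously on $(g_+,g_-)$, and
\[
|A(h_+)|+|A(h_-)|\le137\kappa^{-1/2},
\qquad
|p_\pm|^2\le200\kappa^{-1/2}.
\]
\end{lemma}

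\begin{proof}
First let $\varphi\in H^1(T;\RR)$ be arbitrary, and suppose that
\eqref{eq:linear} holds. Then $h_+$ and $h_-$ have the same real part, $\xi$.
Put $S=|A(h_+)|+|A(h_-)|$. Since $A(h_\pm)=\pm|p_\pm|^2(1-|g_\pm|^2)$, we have
\begin{equation}
\label{eq:upper}
S=A(h_+)-A(h_-)=2\pi\,\xi\cdot\varphi\le2\pi\|\xi\|_0\|\varphi\|_0 .
\end{equation}
On the other hand, $\xi$ is the real part of
$(p_\pm+\bar p_\pm\bar g_\pm)\omega_\pm$, and so
$\|\xi\|_\pm\le|p_\pm|(1+|g_\pm|)$. Hence
\[
|A(h_\pm)|\ge\frac{1-|g_\pm|}{1+|g_\pm|}\|\xi\|_\pm^2\ge\frac13\|\xi\|_\pm^2 .
\]
By \eqref{eq:norms} we get $\|\xi\|_0^2\le3\kappa^{-1/2}S$. Substituting this in
the square of \eqref{eq:upper}, we obtain
\begin{equation}
\label{eq:S}
S\le12\pi^2\|\varphi\|_0^2\,\kappa^{-1/2}.
\end{equation}
Moreover $|p_\pm|^2\le\frac43S$, because $1-|g_\pm|^2\ge\frac34$.

Taking $\varphi=0$, we see that the linear map $(p_+,p_-)\mapsto h_+-h_-$ from
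$\CC^2$ to $H^1(T;\CC)$ is injective, and hence bijective. This gives existence,
uniqueness and continuity for every $\varphi$. Finally, the lattice
$H^1(T;\ZZ)$ has covolume $1$ with respect to $\|\cdot\|_0$, so it contains a
nonzero $\varphi$ with $\|\varphi\|_0^2\le2/\sqrt3$. For this $\varphi$ the
estimates follow from \eqref{eq:S}, since $8\sqrt3\pi^2<137$.
\end{proof}

\section{Hyperbolic Dehn surgery space}
\label{sec:surgery}

Let $Y$ be a compact oriented $3$-manifold with boundary tori $T_1,\dots,T_k$,
whose interior has a complete hyperbolic structure of finite volume. Give $T_j$
the boundary orientation. Let $\omega_j\in H^1(T_j;\CC)$ be the translational
holonomy of the $j$-th cusp, scaled so that $A(\omega_j)=1$.

A {\it Dehn surgery coefficient} is a tuple $c=(c_1,\dots,c_k)$, where each
$c_j$ is either a nonzero element of $H_1(T_j;\RR)$ or $\infty$. Put
\[
\delta(c)=\sum_{j=1}^k|\omega_j(c_j)|^{-2},
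\]
where a term with $c_j=\infty$ is zero. Thus $\delta(c)^{-1/2}$ is the
normalised length of $c$. The complete structure has coefficient
$o:=(\infty,\dots,\infty)$.

\begin{theorem}[Thurston, Neumann--Zagier, Hodgson--Kerckhoff]
\label{thm:HK}
There is a constant $\delta_0>0$, independent of $Y$, such that the ball
$\DD=\{c\mid\delta(c)<\delta_0\}$ parametrises a continuous family of hyperbolic
structures on the interior of $Y$. Their holonomies $\rho_c$, peripheral complex
lengths $h_j(c)\in H^1(T_j;\CC)$, and volumes $\vol(c)$ have the following
properties.
\begin{enumerate}
\item If $c_j=\infty$, then $h_j(c)=0$ and the $j$-th end is a cusp. Otherwise
$h_j(c)$ is a real linear isomorphism sending $c_j$ to $2\pi i$, the restriction
of $\rho_c$ to $\pi_1(T_j)$ is conjugate to $\chi_{h_j(c)}$, and the $j$-th end
is modelled on a tube about the axis of this representation, with the axis
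removed.
\item $\DD$ is a complex manifold of dimension $k$, on which
$h=(h_1,\dots,h_k)$ is holomorphic. The differential of $h$ at $o$ is an
isomorphism onto $\CC\omega_1\oplus\dots\oplus\CC\omega_k$.
\item For every $c\in\DD$,
\[
\vol(Y)-\vol(c)\le30\,\delta(c)\le\sum_{j=1}^k|A(h_j(c))| .
\]
\end{enumerate}
\end{theorem}

The local theory near $o$ is in \cite{Thurston,NZ}. The existence of the family
on a region of uniform size, and the fact that $c$ is a local coordinate on the
deformation space throughout this region, are the main results of \cite{HK}.
The sum in (3) is the total visual area of the boundary. In
\cite[Section 5]{HK}, the visual area and the loss of volume are bounded above
and below by functions of $\delta$ alone, which are asymptotic to $4\pi^2\delta$
and $\pi^2\delta$, respectively, as $\delta\to0$. Since $\pi^2<30<4\pi^2$, we
obtain (3) by taking $\delta_0$ small enough.

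Set $a=\sqrt{30\delta_0}$. This is a universal constant.

\begin{proposition}
\label{prop:ball}
Let $B$ be the open ball of radius $a$ about $0$ in $\CC^k$. There are
holomorphic maps $c:B\to\DD$ and $g_j:B\to\CC$ such that, for all
$p=(p_1,\dots,p_k)\in B$,
\[
h_j(c(p))=p_j\bigl(\omega_j+g_j(p)\bar\omega_j\bigr),
\qquad
|g_j(p)|\le|p|/a .
\]
\end{proposition}

\begin{proof}
Write $h_j=p_j\omega_j+q_j\bar\omega_j$, where $p_j$ and $q_j$ are holomorphic
functions on $\DD$. By Theorem \ref{thm:HK}(2), the map $p=(p_1,\dots,p_k)$ is
a local coordinate at $o$, and $dq_j=0$ at $o$. The set $\{h_j\ne0\}$ is
connected, being the complement of a proper analytic subset of $\DD$. The
function $A(h_j)=|p_j|^2-|q_j|^2$ does not vanish on this set, and it is
positive on the $p_j$-axis near $o$. Hence $|q_j|\le|p_j|$ on $\DD$.

Theorem \ref{thm:HK}(3) now gives $30\delta(c)\le|p(c)|^2$. Therefore the
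preimage under $p$ of a compact subset of $B$ is compact, and
$p^{-1}(0)=\{o\}$. Let $\DD_0$ be the component of $p^{-1}(B)$ containing $o$.
Then $p:\DD_0\to B$ is proper. Its fibres are finite, because $h$ is injective
by Theorem \ref{thm:HK}(1) and is constant on every compact connected analytic
set. Thus $p:\DD_0\to B$ is a finite branched covering. Its fibre over $0$ is a
single unramified point, so it has degree $1$ and is biholomorphic. Let $c$ be
its inverse.

Since $|q_j|\le|p_j|$, the quotient $g_j=q_j/p_j$ extends to a holomorphic
function on $B$ with $|g_j|\le1$. We have $g_j(0)=0$, because $dq_j=0$ at $o$.
The estimate follows from the Schwarz lemma.
\end{proof}

\section{Outline of the proofs}
\label{sec:outline}

Suppose that a representation in $\PSL(2,\CC)$ is given on each piece of a
$3$-manifold cut along tori, and that for each of these tori the restrictions
from its two sides are conjugate. By van Kampen's theorem, the representations
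then combine, after conjugation, into a representation of the whole fundamental
group.

For a knot exterior, we deform the hyperbolic pieces within the balls of
Proposition \ref{prop:ball}, keeping the cusp of the knot complete. This is
enough, by the following standard observation.

\begin{lemma}
\label{lem:lift}
Let $K$ be a knot in $S^3$. If some representation
$\pi_1(E(K))\to\PSL(2,\CC)$ maps the peripheral subgroup isomorphically onto a
group of parabolic transformations, then $K$ has a p-representation.
\end{lemma}

\begin{proof}
The representation lifts to $\SL(2,\CC)$, because $H^2(E(K);\ZZ/2\ZZ)=0$. It is
non-abelian, because every abelian quotient of a knot group is cyclic.
\end{proof}

Two nonzero complex lengths $h_+$ and $h_-$ coming from opposite sides of a
torus are never equal, since their signed areas have opposite signs. However,
$\chi_h$ depends only on $h$ modulo $2\pi iH^1(T;\ZZ)$. When a cusp is long, a
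small deformation changes the complex length of a long curve by a large amount,
and the two sides can be made to differ by a nonzero period. In both proofs we
solve the resulting equation by Brouwer's fixed point theorem. In Section
\ref{sec:proof-pattern} the companion is represented by an algebraic curve of
representations. In Section \ref{sec:proof-gluing} we use Lemma
\ref{lem:linear} at all the tori at once.

\section{Proof of Theorem \ref{thm:pattern} -- arbitrary companions --}
\label{sec:proof-pattern}

Fix a nontrivial knot $J$. We first find a punctured disc of representations
along which the longitude is nearly unipotent.

\begin{lemma}
\label{lem:companion}
There are integers $n\ge1$ and $m$, a number $r>0$, and a bounded holomorphic
function $b$ on $\{|z|<r\}$ with the following property. For each $z$ with
$0<|z|<r$, there is a representation $\pi_1(E(J))\to\PSL(2,\CC)$ which sends
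$\lambda$ and $\mu$, respectively, to
\[
x\mapsto e^{z^n}x
\quad\mbox{and}\quad
x\mapsto z^me^{b(z)}x .
\]
\end{lemma}

\begin{proof}
Let $R$ be the affine algebraic set of representations
$\pi_1(E(J))\to\SL(2,\CC)$ which send $\lambda$ and $\mu$ to upper triangular
matrices. Let $L$ and $M$ be the squares of the upper left entries of these two
matrices. Zentner \cite[Theorem 7.1]{Zentner}, building on \cite{KM}, proved
that the meridional and longitudinal angles of the $\SU(2)$-representations of
a nontrivial knot form a subset of the annulus $[0,\pi]\times(\RR/2\pi\ZZ)$
which contains an essential closed curve. In particular, $L$ takes infinitely
many values on $R$.

The image of $(L,M):R\to(\CC^*)^2$ is constructible. Hence it contains all but
finitely many points of an irreducible curve on which $L$ is non-constant. On
the smooth projective model of this curve, choose a point at which $L=1$. Near
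this point there is a local coordinate $z$ in which $L=e^{z^n}$ and
$M=z^me^{b(z)}$, where $n\ge1$, $m\in\ZZ$, and $b$ is holomorphic. For small
$z\ne0$, the pair $(L(z),M(z))$ comes from a point of $R$, and $L(z)\ne1$. The
images of $\lambda$ and $\mu$ are then commuting affine transformations of $\CC$
with multipliers $L(z)$ and $M(z)$. They have a common fixed point in $\CC$,
which we move to $0$.
\end{proof}

Note that the centre $z=0$ is allowed to be an ideal point.

Let $P=K_0\cup U$ be a hyperbolic pattern, let $T$ be the component of
$\partial E(P)$ around $U$, and let $\omega$ be the corresponding class of
Section \ref{sec:surgery}. We identify $T$ with $\partial E(J)$, so that
$\lambda$ is the meridian of $U$. Put
\[
\tau=\omega(\mu)/\omega(\lambda),\qquad t=|\tau| .
\]

\begin{proposition}
\label{prop:long}
There is a constant $t_0$, depending only on $J$, such that $P(J)$ has a
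p-representation whenever $t\ge t_0$.
\end{proposition}

\begin{proof}
Throughout the proof, the implied constants depend only on $a$ and on the data
of Lemma \ref{lem:companion}, and $t$ is assumed to be large in terms of them.

Apply Proposition \ref{prop:ball} to $E(P)$. Set the coordinate belonging to
$K_0$ equal to zero, so that this cusp stays complete, and write the coordinate
belonging to $U$ as $w/\omega(\mu)$. Let $h_w\in H^1(T;\CC)$ be the resulting
complex length. Since $|\omega(\mu)||\omega(\lambda)|\ge A(\omega)=1$, we have
$|\omega(\mu)|\ge t^{1/2}$. Hence $h_w$ is defined for $|w|<at^{1/2}$, and
\begin{equation}
\label{eq:hw}
h_w(\mu)=w\bigl(1+\epsilon_1(w)\bigr),
\qquad
h_w(\lambda)=\tau^{-1}w\bigl(1+\epsilon_2(w)\bigr),
\end{equation}
where $\epsilon_1$ and $\epsilon_2$ are holomorphic functions of modulus at most
$|w|/(at^{1/2})$.

Let $\Log$ denote the principal value of the logarithm, and put
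\[
s=\log t,\qquad
\nu=\lceil s\rceil,\qquad
w_0=2\pi i\nu-\frac mn\Log\tau,\qquad
\Delta=\{w\mid|w-w_0|\le s\}.
\]
Then $\im w_0\ge2\pi s-O(1)\ge2s$ and $|w_0|=O(s)$. Thus the disc $\Delta$ lies
in the upper half plane, and on $\Delta$ we have
\[
s\le|w|=O(s),\qquad \epsilon_1(w),\,\epsilon_2(w)=O(st^{-1/2}).
\]
In particular, $h_w$ is defined on $\Delta$. For $w\in\Delta$, put
\[
\zeta(w)=\frac1n\Bigl(\Log w-\Log\tau+\Log\bigl(1+\epsilon_2(w)\bigr)\Bigr),
\qquad
z(w)=e^{\zeta(w)} .
\]
By \eqref{eq:hw}, we have
\begin{equation}
\label{eq:lambda}
z(w)^n=h_w(\lambda)=O(s/t),
\end{equation}
and so $0<|z(w)|<r$. Hence we may define a continuous map $F:\Delta\to\CC$ by
\[
F(w)=2\pi i\nu+m\zeta(w)+b(z(w))-w\epsilon_1(w).
\]
It satisfies
\begin{align*}
F(w)-w_0
&=\frac mn\Bigl(\Log w+\Log\bigl(1+\epsilon_2(w)\bigr)\Bigr)
  +b(z(w))-w\epsilon_1(w)\\
&=O(\log s)+O(s^2t^{-1/2}).
\end{align*}
Therefore $F(\Delta)\subset\Delta$, and $F$ has a fixed point $w$. Put $z=z(w)$.
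By \eqref{eq:hw}, the equation $F(w)=w$ says that
$h_w(\mu)=2\pi i\nu+m\zeta(w)+b(z)$. Together with \eqref{eq:lambda}, this gives
\[
e^{h_w(\lambda)}=e^{z^n},\qquad e^{h_w(\mu)}=z^me^{b(z)} .
\]
Since $h_w\ne0$, the holonomy of the deformed structure on $E(P)$ restricts on
$T$ to a conjugate of $\chi_{h_w}$. It therefore combines with the
representation of Lemma \ref{lem:companion} at $z$. The cusp of $K_0$ is
complete, so Lemma \ref{lem:lift} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pattern}]
Set $C(J)=4\pi^2t_0$. Let $\ell(\cdot)$ denote the length on the boundary of the
maximal cusp of $U$.

Suppose first that $\ell(\lambda)>2\pi$. By the Gromov--Thurston $2\pi$-theorem
\cite{BH}, the Dehn filling $S^3-K_0$ has a complete metric of pinched negative
curvature and finite volume. Hence $K_0$ is a hyperbolic knot, and it has a
p-representation. Abelianising $\pi_1(E(J))$ gives a meridian-preserving
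epimorphism $\pi_1(E(P(J)))\to\pi_1(E(K_0))$, so $P(J)$ has one as well.

Suppose next that $\ell(\lambda)\le2\pi$. Since
$\ell(\mu)\ell(\lambda)\ge C(J)$, we have $t=\ell(\mu)/\ell(\lambda)\ge t_0$,
and the conclusion follows from Proposition \ref{prop:long}.
\end{proof}

\section{Proof of Theorem \ref{thm:gluing} -- hyperbolic pieces --}
\label{sec:proof-gluing}

Set $\varepsilon=a^2/800$. Orient each $T\in\TT$, and let $T_+$ and $T_-$ be its
two copies in the boundaries of the pieces, where $T_+$ is the one whose
boundary orientation agrees with that of $T$. (They may belong to the same
piece.) Their classes $\omega_{T_\pm}$ satisfy $A(\omega_{T_\pm})=\pm1$ with
respect to the orientation of $T$. So Lemma \ref{lem:linear} applies, with
$\kappa=\kappa(T)$. Let $\varphi_T\in H^1(T;\ZZ)$ be the class it provides.

\medskip
{\bf Step 1. Construction of $\rho$.}
Consider the tuples $p$ consisting of one complex number for each boundary
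component of each piece, where the numbers belonging to $\partial N$ are zero.
Let $p_Y$ be the part of $p$ belonging to a piece $Y$, and put
\[
X=\{p\mid |p_Y|\le a/2\mbox{ for every piece }Y\}.
\]
This is a compact convex set.

Let $p\in X$. Applying Proposition \ref{prop:ball} to each $p_Y$, we obtain
numbers $g_{T_\pm}(p)$ of modulus at most $1/2$, which depend continuously on
$p$. For each $T\in\TT$, let $(p'_{T_+},p'_{T_-})$ be the solution of
\eqref{eq:linear} with $\varphi=\varphi_T$ and $g_\pm=g_{T_\pm}(p)$. These
numbers, together with zeros on $\partial N$, form a tuple $p'$. By Lemma
\ref{lem:linear},
\[
|p'_Y|^2\le200\,\sigma(Y)\le a^2/4
\]
for every piece $Y$. Hence $p\mapsto p'$ is a continuous map of $X$ into itself,
and it has a fixed point $p$.

Give each piece $Y$ the hyperbolic structure with coefficient $c(p_Y)$. It is
complete at the ends coming from $\partial N$. Since $p=p'$, the complex lengths
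on the two sides of each $T\in\TT$ satisfy
\[
h_{T_+}-h_{T_-}=2\pi i\varphi_T .
\]
Neither of them is zero. Indeed, if one were zero, the other would be nonzero
with purely imaginary values, contrary to Theorem \ref{thm:HK}(1). Hence both
holonomies restrict on $T$ to conjugates of
$\chi_{h_{T_+}}=\chi_{h_{T_-}}$. They combine into a representation $\rho$ of
$\pi_1(N)$, which satisfies (1). The last assertion of the theorem follows from
Lemma \ref{lem:lift}.

\medskip
{\bf Step 2. The volume of $\rho$.}
Suppose $N$ is closed. Recall that $\vol(\rho)$ is the integral over $N$ of the
pull-back of the volume form by any piecewise smooth $\rho$-equivariant map
$\tilde N\to\HH^3$. We construct such a map piece by piece (compare the
additivity principle of \cite{DLW}).

By Theorem \ref{thm:HK}(1), the developing map of the interior of a piece $Y$
extends to the universal cover of the compact manifold $Y$, sending each
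boundary plane into the axis of its stabiliser. The extension contributes the
volume $\vol(c(p_Y))$. Now insert a collar $T\times[0,1]$ at each $T\in\TT$, and
consider a lift of this collar to $\tilde N$. The image of its stabiliser under
$\rho$ contains a loxodromic element, because $\re h_{T_+}\ne0$. Hence the maps
already defined send both ends of the lifted collar into the same geodesic.
Linear interpolation along this geodesic extends them equivariantly over the
collar, and contributes no volume. Therefore
$\vol(\rho)=\sum_Y\vol(c(p_Y))$. By Theorem \ref{thm:HK}(3) and Lemma
\ref{lem:linear},
\[
\sum_Y\bigl(\vol(Y)-\vol(c(p_Y))\bigr)
\le\sum_{T\in\TT}\bigl(|A(h_{T_+})|+|A(h_{T_-})|\bigr)
\le137\sum_{T\in\TT}\kappa(T)^{-1/2}.
\]
This proves (2), and with it Theorem \ref{thm:gluing}. \qed

\section{Proof of Corollary \ref{cor:diagrams}}
\label{sec:proof-corollary}

(1) A $2$-bridge link of twist number at least $2$ is hyperbolic
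\cite{Menasco}. If it has two components, they are unknotted and are
interchanged by a symmetry. Futer, Kalfagianni and Purcell \cite{FKP} proved
that the cusp area of a hyperbolic $2$-bridge link is bounded below by an
increasing linear function of its twist number. So the assertion follows from
Theorem \ref{thm:pattern}.

(2) The torus $T=\partial E(J)$ cuts the exterior of $P(J)$ into the hyperbolic
pieces $E(P)$ and $E(J)$, and each of them has $\sigma=\kappa(T)^{-1/2}$. Let
$r_P$ and $r_J$ be the ratios of the length of $\lambda$ to that of $\mu$, in the
flat structures on $T$ coming from $E(P)$ and $E(J)$, respectively. By
\eqref{eq:metrics}, we have $\kappa(T)\ge r_J/r_P$, and $r_P$ depends only on
$P$. On the maximal cusp of $J$, the meridian $\mu$ has length at most $2\pi$,
by the $2\pi$-theorem. Hence $4\pi^2r_J$ is at least the cusp area of $J$. Thus
Theorem \ref{thm:gluing} applies as soon as this area is at least
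$4\pi^2r_P/\varepsilon^2$.

Finally, the Whitehead link is hyperbolic, and so is every prime alternating
knot of twist number at least $2$ \cite{Menasco}. Lackenby and Purcell \cite{LP}
proved that the cusp area of such a knot is bounded below by an increasing
linear function of its twist number. This gives the last assertion. \qed

\begin{remark}
Our arguments say nothing about satellites in which the cusps on both sides of
the companion torus have moderate shapes. In that case the solution of
\eqref{eq:linear} need not lie in the ball of Proposition \ref{prop:ball}. In
particular, we have not proved that every untwisted Whitehead double of a
nontrivial knot has a p-representation.
\end{remark}

\end{document}
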